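\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,mathtools,dsfont,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\N}{\mathds{N}}
\newcommand{\Q}{\mathds{Q}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\E}{\mathds{E}}
\newcommand{\Prob}{\mathds{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\argument}{\,\cdot\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\:\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
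\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem_no_number}{Theorem}

\begin{document}

\title{Convergence of asymptotically strong Feller semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic strong Feller property of Hairer and Mattingly is a standard tool for proving uniqueness of invariant measures. We settle the question whether it also yields the other half of Doob's theorem, convergence to equilibrium. In continuous time, an ergodic measure is mixing as soon as the property holds at one point of its support. If the semigroup is Feller and has no other invariant probability measure, then every tight orbit converges weakly. Tightness cannot be dropped: we construct an irreducible, asymptotically strong Feller semigroup with an invariant probability measure whose transition probabilities diverge for every starting point.

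The proofs rest on a zero--one law. We obtain it by carrying an idea of Gerlach and Gl\"uck, that a divisible group cannot move atoms, over to the tail algebra of the stationary process. No aperiodicity condition, no quantitative estimate and no regularity in time is required.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

The ergodic theory of a Markov process has two basic tasks: to decide whether an equilibrium is unique, and to decide whether the law of the process approaches it. For non-degenerate diffusions a smoothing property of the transition semigroup accomplishes both at once. For stochastic partial differential equations with degenerate noise, smoothing at a finite time is often absent or hard to prove, and the two tasks are usually treated by different methods. We show that the standard tool for the first task also accomplishes the second.

\subsection*{Doob's theorem and asymptotic smoothing}
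A Markov semigroup $(P_t)_{t\ge0}$ on a Polish space is \emph{strong Feller} if $P_t$ maps bounded measurable functions to continuous ones for $t>0$. It is \emph{irreducible} if $P_t(x,U)>0$ for all $t>0$, all $x$ and all non-empty open sets $U$. The following theorem goes back to Doob \cite{doob} and Khas'minskii \cite{khasminskii}; see \cite[Ch.~4]{dz} and \cite{seidler} for its modern form.

\begin{theorem_no_number}
Let $(P_t)_{t\ge0}$ be a stochastically continuous, irreducible and strong Feller semigroup with an invariant probability measure $\mu$.

Then $\mu$ is the only invariant probability measure, and $P_t(x,\argument)\to\mu$ in total variation as $t\to\infty$ for every $x$.
\end{theorem_no_number}

In their work on the two-dimensional Navier--Stokes equations with degenerate forcing, Hairer and Mattingly \cite{hm06} introduced the \emph{asymptotic strong Feller property}. It asks that nearby points have transition probabilities at certain times $t_n$ which are close in a Wasserstein distance whose resolution increases with $n$ (Definition~\ref{def:asf}). It is typically verified by an estimate of the form
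\begin{equation} \label{eq:gradient}
\abs{P_tf(x)-P_tf(y)}\le C\,d(x,y)\bigl(\norm{f}_\infty+\delta(t)\Lip f\bigr),\qquad \delta(t)\to0,
\end{equation}
which is available for a large class of hypoelliptic equations \cite{hm11}; see \cite{lx} for recent work on the property.

Hairer and Mattingly proved that the uniqueness assertion of Doob's theorem survives under this weaker hypothesis. Their argument says nothing about convergence. For the Navier--Stokes equations they raised this question at the end of \cite{hm06} and answered it in \cite{hm08}, using a gradient estimate, a Lyapunov function and a uniform irreducibility condition. To our knowledge the general problem has remained open:

\begin{quote}
\emph{Do the transition probabilities of an irreducible, asymptotically strong Feller semigroup converge weakly to its invariant probability measure?}
\end{quote}

Weak convergence is the most one can ask for, as the flow $\dot x=-x$ and Theorem~\ref{thm:counterexample} below show that asymptotic smoothing is compatible with transition probabilities that stay singular to the invariant measure.

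\subsection*{Contributions of this paper}
Our answer has three parts:
\begin{enumerate}[\upshape (1)]
\item The transition probabilities always converge in probability.
\item For Feller semigroups they converge for every starting point with a tight orbit.
\item Without tightness they may diverge for every starting point.
\end{enumerate}
We comment on each of them.

(1) It suffices that $\mu$ is ergodic and that the asymptotic strong Feller property holds at a single point of $\supp\mu$ (Theorem~\ref{thm:mixing}). Neither irreducibility nor the Feller property is used. The reason is a zero--one law (Theorem~\ref{thm:zero-one}): either $P_tf\to\mu(f)$ in $L^1(\mu)$ for all $f$, or two typical starting points can be told apart with near certainty, at all times, by observations of a fixed finite resolution.

The idea comes from Gerlach and Gl\"uck \cite{gg}. They split off the part of a positive semigroup on which time acts as a group, show by compactness that this part is an atomic Banach lattice, and conclude that the group is trivial because $\R$ is divisible. Their compactness comes from kernel operators, which are not available here. We therefore replace their Jacobs--de Leeuw--Glicksberg projection by the tail algebra of the stationary process. Time acts on it as a group, and asymptotic smoothing forces it to have an atom.

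(2) Theorem~\ref{thm:tight} shows that a proof of unique ergodicity by the method of \cite{hm06} automatically gives convergence of all tight orbits. In applications tightness usually follows from the moment bounds that are needed for the existence of an invariant measure anyway. If the asymptotic strong Feller property holds everywhere along one sequence of times, as it does under \eqref{eq:gradient}, then every tight orbit converges even if there are several ergodic measures. No controllability assumption enters.

(3) The counterexample (Theorem~\ref{thm:counterexample}) is a jump process with bounded rates on a locally compact space. So the literal analogue of Doob's theorem is false, and convergence in probability cannot be improved to convergence almost everywhere. A second example shows that the hypotheses in (2) cannot be reduced to the asymptotic strong Feller property alone, even on a compact space.

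\subsection*{Organisation of the paper}
Section~\ref{sec:tail} deals with the action of time on the tail algebra. The main results are proved in Section~\ref{sec:convergence}. In Section~\ref{sec:consequences} we derive a version of Doob's theorem and discuss gradient estimates and asymptotic couplings. Section~\ref{sec:divergence} contains the two counterexamples. Appendix~\ref{app:separating} recalls two facts about Wasserstein distances.

\subsection*{Related results and further reading}
The convergence theorems without smoothing that we are aware of all contain a hypothesis which excludes periodic behaviour. The weak Harris theorems in \cite{hm08,hms} give rates under contraction and uniform irreducibility assumptions. The lower bound technique \cite{ls} and its extension to eventually continuous semigroups \cite{gl} combine an equicontinuity property at all large times with a lower bound or aperiodicity condition; without such a condition one obtains Ces\`aro convergence \cite{kps}. Moreover, the asymptotic strong Feller property does not imply equicontinuity \cite{jaroszewska}. Closest to (1) is the work of Kulik and Scheutzow \cite{ks}, who deduce convergence in probability from generalised couplings of almost all pairs of starting points. We need information only on a set of pairs of positive measure and along an arbitrary sequence of times. In discrete time this would not be enough (Example~\ref{ex:discrete}).

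For strong Feller semigroups, operator theoretic proofs and extensions of Doob's theorem are given in \cite{gn,ggk}. The use of tail algebras to study periodicity is classical for recurrent chains \cite{bf,jo}, as are zero--two laws in total variation \cite{os}; a local zero--two law for infinite-dimensional processes is due to Tong and van Handel \cite{tvh}.

\subsection*{Preliminaries}
Throughout, $X$ is a Polish space. A \emph{measure} is a finite positive Borel measure on $X$, and $\nu(f)$ denotes the integral of $f$. We say that $\nu$ \emph{charges} a set $U$ if $\nu(U)>0$. The variation norm is denoted by $\norm{\argument}$, so that $\norm{\alpha-\beta}=2-2(\alpha\wedge\beta)(X)$ for probability measures. Unless a norm is mentioned, convergence and compactness of measures refer to the weak topology induced by $C_b(X)$. Recall that bounded tight sets are relatively compact, that the sets $\{\alpha:0\le\alpha\le\nu\}$ are compact, and that $\alpha\mapsto\alpha(U)$ is lower semicontinuous for open $U$. We fix a free ultrafilter $\cU$ on $\N$; every bounded tight sequence of measures has a limit $\lim_\cU$ along it.

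A \emph{Markov semigroup} $\cP=(P_t)_{t\ge0}$ is a family of Markov kernels on $X$ such that $P_0$ is the identity and $P_{s+t}=P_sP_t$. We assume nothing about the dependence on $t$. The semigroup is \emph{Feller} if each $P_t$ leaves $C_b(X)$ invariant. The \emph{orbit} of a measure $\nu$ is $\{\nu P_t:t\ge0\}$, and $\nu$ is \emph{invariant} if $\nu P_t=\nu$ for all $t$.

Let $\mu$ be an invariant probability measure. A Borel set $E$ is \emph{$\mu$-invariant} if, for each $t$, we have $P_t\one_E=\one_E$ $\mu$-almost everywhere. These sets form a $\sigma$-algebra, and the restriction of $\mu$ to any of them is invariant. If they all have measure $0$ or $1$, then $\mu$ is \emph{ergodic}. We call $\mu$ \emph{norm mixing} if
\[
\lim_{t\to\infty}\norm{P_tf-\mu(f)}_{L^1(\mu)}=0\qquad\text{for all }f\in L^1(\mu).
\]
This implies mixing in the usual sense. It is equivalent to $P_t(x,\argument)\to\mu$ in $\mu$-probability, because $C_b(X)$ is dense in $L^1(\mu)$ and contains a countable set that determines weak convergence.

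A \emph{totally separating system} is an increasing sequence $(\rho_n)$ of continuous pseudo-metrics on $X$ with $\rho_n(x,y)\to1$ whenever $x\ne y$. The standard example is $\rho_n=1\wedge nd$ for a compatible metric $d$. For a continuous pseudo-metric $\rho\le1$ and probability measures $\alpha,\beta$ we set
\[
W_\rho(\alpha,\beta)\coloneqq\sup\bigl\{\abs{\alpha(f)-\beta(f)}:\ \abs{f(x)-f(y)}\le\rho(x,y)\text{ for all }x,y\bigr\}.
\]
This function is lower semicontinuous, hence Borel. It is at most $1$, and at most the integral of $\rho$ against any coupling of $\alpha$ and $\beta$.

\begin{definition}[{\cite[Def.~3.8]{hm06}}] \label{def:asf}
Let $\tau=(t_n)$ be a sequence in $(0,\infty)$. The semigroup $\cP$ is \emph{asymptotically strong Feller at $x$ along $\tau$} if there is a totally separating system $(\rho_n)$ such that
\[
\inf_U\ \limsup_{n\to\infty}\ \sup_{y\in U}\ W_{\rho_n}\bigl(P_{t_n}(x,\argument),P_{t_n}(y,\argument)\bigr)=0,
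\]
where $U$ runs through the open neighbourhoods of $x$. It is \emph{asymptotically strong Feller at $x$} if this holds for some $\tau$, and \emph{asymptotically strong Feller} if it is so at every point.
\end{definition}

We call an open set $U$ \emph{$(\tau,\eps)$-small} if, for some totally separating system,
\begin{equation} \label{eq:small}
\limsup_{n\to\infty}\ \sup_{y,z\in U}\ W_{\rho_n}\bigl(P_{t_n}(y,\argument),P_{t_n}(z,\argument)\bigr)\le\eps .
\end{equation}
If $\cP$ is asymptotically strong Feller at $x$ along $\tau$, then $x$ has $(\tau,\eps)$-small neighbourhoods for every $\eps>0$. This is the only way in which the property will be used.

\section{The Shift Group on the Tail Algebra} \label{sec:tail}

In this section we associate a group with a Markov semigroup and show that it cannot move atoms.

Let $\mu$ be an invariant probability measure for $\cP$. By Kolmogorov's extension theorem there is a probability measure $\Prob$ on the product $\sigma$-algebra of $X^\R$ under which the coordinates $(\xi_t)_{t\in\R}$ form a stationary Markov process with semigroup $\cP$ and marginal $\mu$. The shifts $\theta_t$, given by $\xi_u\circ\theta_t=\xi_{u+t}$, form a group of measure preserving maps. We put
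\[
\cF_s\coloneqq\sigma(\xi_u:u\le s)\qquad\text{and}\qquad\cT\coloneqq\bigcap_{s\in\R}\cF_s,
\]
and call $\cT$ the \emph{tail algebra} of $\mu$. Since $\theta_t^{-1}\cF_s=\cF_{s+t}$, the shifts act on $\cT$. We first recall two standard consequences of the martingale convergence theorems.

\begin{proposition} \label{prop:tail}
\begin{enumerate}[\upshape (a)]
\item If $\cT$ is trivial, then $\mu$ is norm mixing.
\item For each $A\in\cT$ we have $\Prob(A\mid\xi_{-s})\to\one_A$ in $L^1(\Prob)$ as $s\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) For $f\in L^1(\mu)$ the variable $P_tf(\xi_{-t})=\E[f(\xi_0)\mid\cF_{-t}]$ converges in $L^1(\Prob)$ to $\E[f(\xi_0)\mid\cT]=\mu(f)$, and $\xi_{-t}$ has law $\mu$.

(b) As $A\in\cF_{-s}$, the Markov property gives $\Prob(A\mid\xi_{-s})=\Prob(A\mid\xi_u,\,u\ge-s)$. The $\sigma$-algebras on the right increase with $s$ and generate the product $\sigma$-algebra.
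\end{proof}

The first paragraph of the next proof is the argument of Gerlach and Gl\"uck \cite[Thm~2.2]{gg}, applied to the atomic part of the Banach lattice $L^1(\cT)$ with its fixed vector $\one$.

\begin{theorem} \label{thm:tail}
The tail algebra of an ergodic measure is either trivial or has no atoms.
\end{theorem}
\begin{proof}
We identify events that agree almost surely. Let $A$ be an atom of $\cT$. The events $\theta_t^{-1}A$ are atoms of the same positive probability, and different atoms are disjoint. Hence there are only finitely many of them, say $N$, and $\R$ acts on this finite set by permutations. Since $\theta_t=(\theta_{t/N!})^{N!}$, every $\theta_t$ acts as the identity. Thus $\theta_t^{-1}A=A$ for all $t\in\R$.

Write $\Prob(A\mid\xi_0)=h(\xi_0)$. The invariance of $A$ shows that $\Prob(A\mid\xi_s)=h(\xi_s)$ and that $\E\abs{h(\xi_s)-\one_A}$ does not depend on $s$. By Proposition~\ref{prop:tail}(b) this number is $0$. So there is a Borel set $E$ with $\one_E(\xi_s)=\one_A$ almost surely for each $s$. Then
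\[
P_t\one_E(\xi_0)=\E[\one_E(\xi_t)\mid\xi_0]=\one_E(\xi_0),
\]
so $E$ is $\mu$-invariant. Ergodicity yields $\Prob(A)=\mu(E)=1$, and therefore $\cT$ is trivial.
\end{proof}

\begin{example} \label{ex:discrete}
The rotation flow on the circle has a tail algebra without atoms, so both alternatives occur. In discrete time there is a third possibility. The map which swaps two points defines a strong Feller chain with a unique invariant probability measure. Its tail algebra has two atoms, which the shift exchanges, and its transition probabilities do not converge. As in \cite{gg}, the difference is algebraic: the results of this section and the next hold with the same proofs if time runs through $\Q$ instead of $\R$.
\end{example}

\section{Convergence of Markov Semigroups} \label{sec:convergence}

We now prove our main results. We begin with the zero--one law.

\begin{theorem} \label{thm:zero-one}
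Let $\mu$ be an ergodic measure for a Markov semigroup $\cP$, let $(\rho_n)$ be a totally separating system and set
\[
D_n(t)\coloneqq\iint W_{\rho_n}\bigl(P_t(x,\argument),P_t(y,\argument)\bigr)\dx\mu(x)\dx\mu(y).
\]
Then exactly one of the following assertions holds:
\begin{enumerate}[\upshape (i)]
\item $\mu$ is norm mixing, and $\lim_{t\to\infty}D_n(t)=0$ for every $n$.
\item $\lim_{n\to\infty}\inf_{t>0}D_n(t)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The assertions clearly exclude each other. Suppose first that $\cT$ is trivial, so that $\mu$ is norm mixing. Every sequence of times tending to infinity then has a subsequence along which $P_t(x,\argument)\to\mu$ for $\mu$-almost every $x$. For these $x$ we have $W_{\rho_n}(P_t(x,\argument),\mu)\to0$ along the subsequence, by Skorokhod's representation theorem and the continuity of $\rho_n$. Dominated convergence gives~(i).

If $\cT$ is not trivial, it has no atoms by Theorem~\ref{thm:tail}. Fix $N\ge2$ and a partition into events $A_1,\dots,A_N\in\cT$ of probability $1/N$. Let $I$ be the random index which equals $i$ on $A_i$.

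We claim that $I$ can almost be read off from a single coordinate. Write $\Prob(A_i\mid\xi_{-s})=h_i(\xi_{-s})$ with Borel functions $h_i\ge0$ of sum $1$. The sets $E_i\coloneqq\{h_i>1/2\}$ are pairwise disjoint, and
\[
\Prob(\xi_{-s}\notin E_I)\le2\sum_{i=1}^N\E\abs{h_i(\xi_{-s})-\one_{A_i}} .
\]
By Proposition~\ref{prop:tail}(b) we can fix $s$ such that the right hand side is smaller than $1/N$. Inner regularity of $\mu$ yields compact sets $K_i\subseteq E_i$ with $\Prob(\xi_{-s}\notin K_I)<1/N$; in particular, none of them is empty. By Lemma~\ref{lem:separating}(a),
\[
r_n\coloneqq\min\{\rho_n(x,y):x\in K_i,\ y\in K_j,\ i\ne j\}\to1\qquad\text{as }n\to\infty .
\]

Now let $t>0$ be arbitrary and put $\eta\coloneqq\xi_{-s-t}$. Since $I$ is measurable with respect to $\cT\subseteq\cF_{-s-t}$, the Markov property gives
\[
\E\,P_t(\eta,X\setminus K_I)=\Prob(\xi_{-s}\notin K_I)<1/N .
\]
Let $(\eta',I')$ be an independent copy of $(\eta,I)$. Lemma~\ref{lem:separating}(a) shows that
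\[
W_{\rho_n}\bigl(P_t(\eta,\argument),P_t(\eta',\argument)\bigr)\ge r_n\one_{\{I\ne I'\}}-P_t(\eta,X\setminus K_I)-P_t(\eta',X\setminus K_{I'}).
\]
Taking expectations we obtain $D_n(t)\ge r_n(1-1/N)-2/N$. The right hand side does not depend on $t$. Letting first $n$ and then $N$ tend to infinity proves~(ii).
\end{proof}

Our first convergence theorem follows at once.

\begin{theorem} \label{thm:mixing}
Let $\mu$ be an ergodic measure for a Markov semigroup $\cP$. Assume that $\cP$ is asymptotically strong Feller at some point of $\supp\mu$ or, more generally, that $\mu$ charges a $(\tau,\eps)$-small set for some $\tau$ and some $\eps<1$.

Then $\mu$ is norm mixing. In particular, $P_t(x,\argument)\to\mu$ in $\mu$-probability as $t\to\infty$.
\end{theorem}
\begin{proof}
Let $U$ and $(\rho_n)$ be as in \eqref{eq:small} with $\mu(U)>0$. Splitting the integral into $U\times U$ and its complement we get
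\[
\limsup_{n\to\infty}D_n(t_n)\le1-(1-\eps)\mu(U)^2<1 .
\]
This rules out assertion~(ii) of Theorem~\ref{thm:zero-one}.
\end{proof}

We next turn to individual orbits, which may well be singular to every invariant measure. This is our second convergence theorem.

\begin{theorem} \label{thm:tight}
Let $\cP$ be a Feller semigroup which satisfies one of the following conditions:
\begin{enumerate}[\upshape (a)]
\item $\cP$ has exactly one invariant probability measure and is asymptotically strong Feller at some point of its support.
\item There is a sequence $\tau$ along which $\cP$ is asymptotically strong Feller at every point.
\end{enumerate}
Then, for each probability measure $\nu$ with tight orbit, $\nu P_t$ converges to an invariant probability measure as $t\to\infty$.
\end{theorem}

The proof needs three lemmas. The first says that measures which start in a small set overlap in the limit.

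\begin{lemma} \label{lem:overlap}
Let $U$ be $(\tau,\eps)$-small and let $\alpha_n,\beta_n$ be probability measures concentrated on $U$. If the limits $\alpha\coloneqq\lim_\cU\alpha_nP_{t_n}$ and $\beta\coloneqq\lim_\cU\beta_nP_{t_n}$ exist, then $\norm{\alpha-\beta}\le2\eps$.
\end{lemma}
\begin{proof}
Take $(\rho_n)$ from \eqref{eq:small}, fix $m$ and let $f$ satisfy $\abs{f(x)-f(y)}\le\rho_m(x,y)$. Then $f\in C_b(X)$, and for $n\ge m$ the difference $\abs{\alpha_n(P_{t_n}f)-\beta_n(P_{t_n}f)}$ is bounded by the supremum in \eqref{eq:small}. Hence $W_{\rho_m}(\alpha,\beta)\le\eps$ for all $m$, and Lemma~\ref{lem:separating}(b) applies.
\end{proof}

Part~(a) of the next lemma is the uniqueness argument of \cite[Thm~3.16]{hm06}.

\begin{lemma} \label{lem:component}
Let $U$ be $(\tau,\eps)$-small, where $\eps<1$.
\begin{enumerate}[\upshape (a)]
\item Two mutually singular invariant measures cannot both charge $U$.
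\item If an invariant probability measure $\pi$ charges $U$, then $U$ is contained, up to a $\pi$-null set, in an atom $E$ of the $\sigma$-algebra of $\pi$-invariant sets. The measure $\pi|_E/\pi(E)$ charges $U$ and is norm mixing.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\pi_1,\pi_2$ be invariant and charge $U$, and let $\alpha,\beta$ be their normalised restrictions to $U$. Then $\alpha P_t\le\pi_1/\pi_1(U)$ and $\beta P_t\le\pi_2/\pi_2(U)$ for all $t$. So $\lim_\cU\alpha P_{t_n}$ and $\lim_\cU\beta P_{t_n}$ exist and obey the same bounds. They are not mutually singular by Lemma~\ref{lem:overlap}, and hence neither are $\pi_1$ and $\pi_2$.

(b) Among the $\pi$-invariant sets that contain $U$ up to a null set, choose one of minimal measure and call it $E$. If $E$ is the disjoint union of two $\pi$-invariant sets, then by (a) one of them meets $U$ in a null set, and so it is itself null by minimality. Thus $E$ is an atom, which means that $\pi|_E/\pi(E)$ is ergodic. It is norm mixing by Theorem~\ref{thm:mixing}.
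\end{proof}

A \emph{trajectory} of $\cP$ is a family of measures $(\nu_t)_{t\in\R}$ with $\nu_sP_{t-s}=\nu_t$ for all $s\le t$. Time acts on trajectories as a group, and the third lemma gives a condition under which this action is trivial on the tight ones.

\begin{lemma} \label{lem:trajectory}
Let $\cP$ be Feller. Assume that there is a sequence $\tau=(t_n)$ such that every invariant probability measure charges a $(\tau,1/2)$-small set. Then every tight trajectory is constant.
\end{lemma}
\begin{proof}
We first show that for a tight trajectory $(\nu_t)$ of probability measures there is a non-zero invariant measure which is dominated by all $\nu_t$.

\emph{Step 1: choice of a small set.} By the Feller property, $\tilde\nu_t\coloneqq\lim_\cU\nu_{t-t_n}$ defines another tight trajectory. Let $C_k$ be the closed convex hull of $\{\tilde\nu_t:t\le-k\}$. The set $\bigcap_kC_k$ is non-empty, compact and convex, and each $P_s$ maps it into itself. By the Markov--Kakutani theorem it contains an invariant probability measure $\pi$. Let $U$ be a $(\tau,1/2)$-small set charged by $\pi$ and put $a\coloneqq\pi(U)/2$. The probability measures $\alpha$ with $\alpha(U)\le a$ form a closed convex set which does not contain $\pi$. Hence
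\[
S\coloneqq\{s>0:\tilde\nu_{-s}(U)>a\}
\]
is unbounded. By Lemma~\ref{lem:component}(b) there is a norm mixing measure $\mu$ that charges $U$. We put $b\coloneqq\min\{a,\mu(U)\}$.

\emph{Step 2: overlap with $\mu$ in the remote past.} Let $s\in S$. Since $U$ is open, $\nu_{-s-t_n}(U)>a$ for all $n$ in a set belonging to $\cU$. For these $n$ let $\alpha_n$ and $\beta_n$ be the normalised restrictions of $\nu_{-s-t_n}$ and of $\mu$ to $U$. Then
\[
b\,\alpha_nP_{t_n}\le\nu_{-s}\qquad\text{and}\qquad b\,\beta_nP_{t_n}\le\mu .
\]
So the limits $\alpha$ and $\beta$ in Lemma~\ref{lem:overlap} exist, and $b(\alpha\wedge\beta)\le\nu_{-s}\wedge\mu$. That lemma gives $(\alpha\wedge\beta)(X)\ge1/2$. Consequently there is a Borel function $0\le h_s\le1$ with
\[
h_s\mu\le\nu_{-s}\qquad\text{and}\qquad\mu(h_s)\ge b/2 .
\]

\emph{Step 3: the overlap becomes a multiple of $\mu$.} Let $t\in\R$ and let $f\ge0$ be bounded and measurable. For $s\in S$ with $s>-t$ we have
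\[
\nu_t(f)=\nu_{-s}(P_{t+s}f)\ge\mu(h_sP_{t+s}f)\ge\tfrac b2\mu(f)-\norm{P_{t+s}f-\mu(f)}_{L^1(\mu)} .
\]
Letting $s\to\infty$ within $S$ we obtain $\nu_t\ge\frac b2\mu$ for all $t$, as claimed.

Finally, let $(\nu_t)$ be any tight trajectory. The invariant measures which are dominated by all $\nu_t$ form a non-empty compact set. Let $\sigma$ be one of maximal mass. Then $(\nu_t-\sigma)$ is a tight trajectory. If it were non-zero, we could normalise it and apply the claim, which contradicts the maximality of $\sigma$. Hence $\nu_t=\sigma$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Each of the conditions (a) and (b) implies the hypothesis of Lemma~\ref{lem:trajectory}. Suppose that $u_k\to\infty$ and $\nu P_{u_k}\to\pi$. Then $\nu_t\coloneqq\lim_\cU\nu P_{u_k+t}$, with the limit taken in $k$, is a tight trajectory with $\nu_0=\pi$. So $\pi$ is invariant. As the orbit is relatively compact, it remains to show that there is only one such limit point $\pi$. Under condition~(a) this is clear.

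Assume (b). For a measure $\sigma$ with tight orbit put $Q\sigma\coloneqq\lim_\cU\sigma P_{t_n}$. The map $Q$ is additive and positively homogeneous and preserves mass. We have $Q\pi=\pi$ and, by the Feller property, $Q(\nu P_u)=(Q\nu)P_u$. We claim that
\begin{equation} \label{eq:norm-limit}
\norm{(Q\nu)P_u-\pi}\to0\qquad\text{as }u\to\infty .
\end{equation}
Since $Q\nu$ does not depend on $\pi$, this will complete the proof.

Let $\eps>0$. We cover a compact set of $\pi$-measure larger than $1-\eps$ by finitely many $(\tau,\eps)$-small sets and take a subordinate partition of unity. This yields continuous functions $\varphi_0,\dots,\varphi_m\ge0$ of sum $1$ such that $\pi(\varphi_0)<\eps$ and such that, for $j\ge1$, the function $\varphi_j$ vanishes outside a $(\tau,\eps)$-small set and $\pi(\varphi_j)>0$.

Write $\sigma_k\coloneqq\nu P_{u_k}$. The measures $\varphi_j\sigma_k$ and $\varphi_j\pi$ have tight orbits, being dominated by $\sigma_k$ and $\pi$. For $j\ge1$ and large $k$, Lemma~\ref{lem:overlap} applied to their normalisations gives
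\[
\norm{Q(\varphi_j\sigma_k)-Q(\varphi_j\pi)}\le2\eps\,\pi(\varphi_j)+\abs{\sigma_k(\varphi_j)-\pi(\varphi_j)} .
\]
For $j=0$ the left hand side is at most $\sigma_k(\varphi_0)+\pi(\varphi_0)$. Summing over $j$ we get $\limsup_k\norm{Q\sigma_k-\pi}\le4\eps$. Hence \eqref{eq:norm-limit} holds along $(u_k)$. As $\pi$ is invariant, the norm in \eqref{eq:norm-limit} decreases in $u$, and the claim follows.
\end{proof}

\section{Doob's Theorem and Related Criteria} \label{sec:consequences}

In this section we state the results in the forms in which they are most easily compared with the literature.

\subsection*{Semigroups with an accessible point}
A point $w$ is \emph{accessible} if for every $x\in X$ and every open neighbourhood $U$ of $w$ there is a time $t>0$ with $P_t(x,U)>0$. For an irreducible semigroup every point is accessible.

\begin{corollary} \label{cor:doob}
Let $\cP$ be a Feller semigroup with an invariant probability measure $\mu$, and let $\cP$ be asymptotically strong Feller at an accessible point. Then the following assertions hold:
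\begin{enumerate}[\upshape (a)]
\item $\mu$ is the only invariant probability measure.
\item $P_t(x,\argument)\to\mu$ in $\mu$-probability.
\item $P_t(x,\argument)\to\mu$ for every $x$ such that $\{P_t(x,\argument):t\ge0\}$ is tight. If $t\mapsto P_t(x,\argument)$ is continuous on $[0,\infty)$, this condition is also necessary.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $U$ be an open neighbourhood of the accessible point $w$. The open sets $\{x:P_t(x,U)>0\}$, $t>0$, cover $X$, and so do countably many of them. Hence every non-zero invariant measure charges $U$. In particular, $w\in\supp\mu$. If $\pi\ne\mu$ were another invariant probability measure, then the positive and negative parts of $\pi-\mu$ would be non-zero invariant measures, contrary to Lemma~\ref{lem:component}(a). This proves (a) and shows that $\mu$ is ergodic. Assertion~(b) now follows from Theorem~\ref{thm:mixing}, and the sufficiency in (c) from Theorem~\ref{thm:tight}. A continuous convergent orbit is relatively compact and thus tight.
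\end{proof}

Assertion~(a) is due to Hairer and Mattingly \cite{hm06}. For an irreducible semigroup, (a) and (b) hold without the Feller property, since every non-zero invariant measure then has full support.

If there is no accessible point, we still have an analogue of the theorems in \cite{gg} on strong convergence in the presence of a quasi-interior fixed point.

\begin{corollary} \label{cor:non-ergodic}
Let $\pi$ be an invariant probability measure for a Markov semigroup which is asymptotically strong Feller at $\pi$-almost every point. Then $\pi$ is a countable convex combination of norm mixing measures, and $P_t$ converges strongly on $L^1(\pi)$ as $t\to\infty$.
\end{corollary}
\begin{proof}
Up to a null set, $X$ is covered by countably many sets that are charged by $\pi$ and are $(\tau,1/2)$-small, each for its own $\tau$. By Lemma~\ref{lem:component}(b) it is therefore covered by countably many disjoint $\pi$-invariant sets $E_i$ whose normalised restrictions $\mu_i$ are norm mixing. Dominated convergence gives $P_tf\to\sum_i\mu_i(f)\one_{E_i}$ in $L^1(\pi)$.
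\end{proof}

\subsection*{Semigroups that satisfy a gradient estimate}
Let $d$ be a compatible metric on $X$, let $J\subseteq(0,\infty)$ be unbounded and let $\delta(t)\to0$ as $t\to\infty$ within $J$. We say that \emph{\eqref{eq:gradient} holds on $J$} if each $x\in X$ has a neighbourhood $V$ and a constant $C$ such that \eqref{eq:gradient} is true for all $y\in V$, all $t\in J$ and all bounded Lipschitz functions $f$.

\begin{corollary} \label{cor:gradient}
Let $\cP$ be a Markov semigroup such that \eqref{eq:gradient} holds on $J$.
\begin{enumerate}[\upshape (a)]
\item If $\cP$ is Feller, then every tight orbit converges.
\item If $\mu$ is ergodic and $x\in\supp\mu$, then $P_t(x,\argument)\to\mu$ as $t\to\infty$ within $J$.
\item The restriction to $J$ in {\upshape (b)} can be dropped if $J$ has bounded gaps and $(t,y)\mapsto P_tf(y)$ is continuous on $(0,\infty)\times X$ for each $f\in C_b(X)$.
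\end{enumerate}
\end{corollary}
\begin{proof}
As in \cite[Prop.~3.12]{hm06}, choose $t_n\in J$ with $\delta(t_n)\le1/n$ and put $\rho_n\coloneqq1\wedge nd$. Then $W_{\rho_n}(P_{t_n}(x,\argument),P_{t_n}(y,\argument))\le2Cd(x,y)$ for $y\in V$. So $\cP$ is asymptotically strong Feller along $(t_n)$ at every point, and (a) follows from Theorem~\ref{thm:tight}.

(b) Let $f$ be bounded and Lipschitz and let $B\subseteq V$ be the ball of radius $r$ around $x$. Averaging \eqref{eq:gradient} over $B$ we obtain, for $t\in J$,
\[
\abs{P_tf(x)-\mu(f)}\le Cr\bigl(\norm{f}_\infty+\delta(t)\Lip f\bigr)+\mu(B)^{-1}\norm{P_tf-\mu(f)}_{L^1(\mu)} .
\]
By Theorem~\ref{thm:mixing} the last term tends to $0$. Now let $r\to0$.

(c) Every sequence of times tending to infinity has a subsequence of the form $u_k+s_k$ with $u_k\in J$ and $s_k\to s>0$. For $f\in C_b(X)$ we have $P_{s_k}f(y_k)\to P_sf(y)$ whenever $y_k\to y$. Together with (b) and Skorokhod's theorem this gives $P_{u_k+s_k}f(x)\to\mu(P_sf)=\mu(f)$.
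\end{proof}

In particular, if \eqref{eq:gradient} holds at all large times and $\cP$ is irreducible with an invariant probability measure $\mu$, then $P_t(x,\argument)\to\mu$ for every $x\in X$, with no tightness assumption.

\subsection*{Semigroups that admit asymptotic couplings}
The other common route to uniqueness is the asymptotic coupling method \cite{hms}. Let $\Prob_x$ be the law on $X^\N$ of the process started in $x$ and observed at integer times. We call $(x,y)$ \emph{asymptotically coupled} if there is a probability measure $\Gamma$ on $X^\N\times X^\N$ whose marginals are absolutely continuous with respect to $\Prob_x$ and $\Prob_y$, and which charges the set of pairs of paths with $d(\omega_k,\omega_k')\to0$.

\begin{corollary} \label{cor:coupling}
Let $\mu$ be ergodic. If all pairs in a Borel set of positive $\mu\otimes\mu$-measure are asymptotically coupled, then $\mu$ is norm mixing.
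\end{corollary}
\begin{proof}
Put $\rho_n\coloneqq1\wedge nd$ and
\[
g(x,y)\coloneqq\sup_n\ \limsup_{k\to\infty}\ W_{\rho_n}\bigl(P_k(x,\argument),P_k(y,\argument)\bigr)\le1 .
\]
Let $(x,y)$ be asymptotically coupled. Restrict $\Gamma$ to those pairs of paths with $d(\omega_k,\omega_k')\to0$ at which the two marginal densities are at most $M$, and divide by $M$. For large $M$ this gives a measure of mass $c>0$ whose marginals are dominated by $\Prob_x$ and $\Prob_y$. It can be completed to a coupling of $\Prob_x$ and $\Prob_y$, so $g(x,y)\le1-c$. By Fatou's lemma, $\inf_tD_n(t)\le\iint g\dx\mu\dx\mu<1$ for all $n$, and Theorem~\ref{thm:zero-one} applies.
\end{proof}

\section{Divergent Semigroups} \label{sec:divergence}

We finally show that the hypotheses of Theorem~\ref{thm:tight} are needed. That norm convergence of the iterates of a Markov operator need not entail convergence almost everywhere is an old observation \cite{ornstein}. The next theorem shows that irreducibility and asymptotic smoothing do not prevent this.

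\begin{theorem} \label{thm:counterexample}
There is a Feller semigroup $\cP$ on a locally compact Polish space $(X,d)$ with the following properties:
\begin{enumerate}[\upshape (a)]
\item $\cP$ is irreducible, has an invariant probability measure, and $t\mapsto P_t$ is continuous in the operator norm on $C_b(X)$.
\item $\cP$ is asymptotically strong Feller at every point, along one sequence of times and with $\rho_n=1\wedge nd$.
\item For every $x\in X$ there are times $u_n\to\infty$ such that $P_{u_n}(x,K)\to0$ for all compact sets $K$.
\end{enumerate}
In particular, $P_t(x,\argument)$ does not converge for any $x\in X$.
\end{theorem}
\begin{proof}
Let $Z_n\coloneqq\Z/8^n\Z$ and let $I_n\coloneqq\{0,\dots,4^n-1\}\subseteq Z_n$. For $x\in\prod_{n\ge1}Z_n$ put $F(x)\coloneqq\{n:x_n\in I_n\}$, and let $X$ be the set of all $x$ for which $F(x)$ is finite. For $x\ne y$ in $X$ we define $d(x,y)\coloneqq1$ if $F(x)\ne F(y)$, and otherwise $d(x,y)\coloneqq2^{-j}$, where $j$ is the first index with $x_j\ne y_j$. Then $X$ is the disjoint union of the countably many compact open sets $X_F\coloneqq\{x:F(x)=F\}$, each of which carries the product topology.

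Let $N_1,N_2,\dots$ be independent Poisson processes of rate $1$. Starting with $t_0\coloneqq1$, we recursively put $c_n\coloneqq2^{-n}/t_{n-1}$ and choose $t_n\ge t_{n-1}+1$ so large that the law of $(N_j(c_jt_n))_{j\le n}$ on $Z_1\times\dots\times Z_n$ is within $1/n$ of the uniform distribution in variation norm. Define
\[
P_tf(x)\coloneqq\E f(x+\zeta_t),\qquad\zeta_t\coloneqq\bigl(N_n(c_nt)\bmod 8^n\bigr)_{n\ge1}.
\]
Since $\sum_nc_n\le1$, the vector $\zeta_t$ has finite support almost surely. Translations by such vectors are homeomorphisms of $X$. So $\cP$ is a Feller semigroup, and $\norm{P_tf-f}_\infty\le2t\norm{f}_\infty$.

(a) The product $\mu$ of the uniform distributions is translation invariant. It is concentrated on $X$ by the Borel--Cantelli lemma, as $\mu(x_n\in I_n)=2^{-n}$. For $t>0$ the vector $\zeta_t$ takes every finitely supported value with positive probability. Given $x,y\in X$, the point $(y_1,\dots,y_m,x_{m+1},\dots)$ converges to $y$ as $m\to\infty$. Hence $\cP$ is irreducible.

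(b) Let $y,z\in X_F$, where $F\subseteq\{1,\dots,m\}$. We can couple the processes started in $y$ and $z$ so that their first $m$ coordinates agree at time $t_m$ with probability at least $1-1/m$, using the same Poisson processes for the remaining coordinates. The probability that one of the latter jumps before time $t_m$ is at most $\sum_{n>m}c_nt_m\le2^{-m}$. If the first $m$ coordinates agree and no other coordinate has jumped, the two positions have the same set $F(\argument)$ and distance at most $2^{-m}$. Therefore
\[
\sup_{y,z\in X_F}W_{\rho_m}\bigl(P_{t_m}(y,\argument),P_{t_m}(z,\argument)\bigr)\le\tfrac1m+2^{-m}+m2^{-m}\to0 .
\]

(c) Let $k_n\in[8^n,2\cdot8^n)$ be the integer with $x_n+k_n=4^n/2$ in $Z_n$, and put $u_n\coloneqq k_n/c_n$. The variable $N_n(c_nu_n)$ has mean and variance $k_n$. By Chebyshev's inequality it differs from $k_n$ by $4^n/2$ or more with probability at most $2^{3-n}$. Thus
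\[
P_{u_n}\bigl(x,\{y:n\in F(y)\}\bigr)\ge1-2^{3-n}.
\]
A compact set meets only finitely many $X_F$, so it is disjoint from $\{y:n\in F(y)\}$ for large $n$.
\end{proof}

Here $P_t(x,\argument)$ is concentrated on a countable set while $\mu$ has no atoms, so the two are singular at all times. Nevertheless $P_t(x,\argument)\to\mu$ in $\mu$-probability, by Theorem~\ref{thm:mixing}.

Our last example shows that uniqueness in condition~(a) of Theorem~\ref{thm:tight} and the common sequence of times in condition~(b) cannot be omitted.

\begin{example} \label{ex:compact}
There is an asymptotically strong Feller semigroup on a compact space which is Feller and has a divergent orbit.

Let $X\coloneqq\{0,1\}\times[1,\infty]$ with the metric $d((i,r),(j,s))\coloneqq\abs{i-j}+\abs{1/r-1/s}$. We think of $i$ as a label and of $r$ as a clock, which advances at unit speed. Put $a_n\coloneqq(n!)^2$ and $\lambda_n\coloneqq n/a_n$. While the clock is in $[a_n,a_{n+1})$, the label is reset to $n\bmod2$ at rate $\lambda_n$; the two points with $r=\infty$ are fixed. The rates are bounded and decrease to $0$, so this defines a Feller semigroup.

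Put $t_n\coloneqq2a_n$ and start the process in $(i,r)$. If $r<a_n$, then at time $t_n$ the clock is in $[a_n,a_{n+1})$ and has been there for a time of at least $a_n$. So the label is $n\bmod2$ with probability at least $1-e^{-n}$, whatever $i$ is. If $r\ge a_n$ and $i=n\bmod2$, then the label changes before time $t_n$ with probability at most $\lambda_{n+1}t_n=2/(n+1)$.

In both cases the clock exceeds $t_n$ at time $t_n$, and $n/t_n\to0$. With $\rho_n=1\wedge nd$ it follows that the semigroup is asymptotically strong Feller along $(t_{2n})$ at all points with label $0$, and along $(t_{2n+1})$ at all points with label $1$. On the other hand, for $x=(0,1)$ the measures $P_{t_{2n}}(x,\argument)$ and $P_{t_{2n+1}}(x,\argument)$ converge to the point masses at $(0,\infty)$ and $(1,\infty)$, respectively.
\end{example}

\appendix

\section{Two facts about totally separating systems} \label{app:separating}

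The following lemma is essentially contained in \cite[Sec.~3]{hm06}. We include the short proof.

\begin{lemma} \label{lem:separating}
Let $(\rho_n)$ be a totally separating system and let $\alpha,\beta$ be probability measures.
\begin{enumerate}[\upshape (a)]
\item If $K,L$ are disjoint non-empty compact sets, then $r_n\coloneqq\min_{K\times L}\rho_n$ tends to $1$, and
\[
W_{\rho_n}(\alpha,\beta)\ge r_n-\alpha(X\setminus K)-\beta(X\setminus L).
\]
\item We have $\norm{\alpha-\beta}\le2\sup_nW_{\rho_n}(\alpha,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The convergence follows from Dini's theorem. The function $f(x)\coloneqq r_n\wedge\min_{y\in K}\rho_n(x,y)$ is admissible in the definition of $W_{\rho_n}$. It takes values in $[0,r_n]$, vanishes on $K$ and equals $r_n$ on $L$. Hence $\beta(f)-\alpha(f)\ge r_n\beta(L)-r_n\alpha(X\setminus K)$, which gives the estimate as $r_n\le1$.

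(b) We may assume that $\alpha\ne\beta$. The Hahn decomposition yields a Borel set $\emptyset\ne A\ne X$ with $\alpha(X\setminus A)+\beta(A)=1-\frac12\norm{\alpha-\beta}$. Apply (a) to compact sets $K\subseteq A$ and $L\subseteq X\setminus A$ and use inner regularity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bf} D.~Blackwell and D.~Freedman. The tail $\sigma$-field of a Markov chain and a theorem of Orey. \emph{Ann. Math. Statist.}, 35:1291--1295, 1964.

\bibitem{dz} G.~Da Prato and J.~Zabczyk. \emph{Ergodicity for infinite dimensional systems}. Cambridge University Press, 1996.

\bibitem{doob} J.~L. Doob. Asymptotic properties of Markoff transition probabilities. \emph{Trans. Amer. Math. Soc.}, 63:393--421, 1948.

\bibitem{gg} M.~Gerlach and J.~Gl\"uck. Convergence of positive operator semigroups. \emph{Trans. Amer. Math. Soc.}, 372:6603--6627, 2019. arXiv:1705.01587.

\bibitem{ggk} M.~Gerlach, J.~Gl\"uck and M.~Kunze. Stability of transition semigroups and applications to parabolic equations. \emph{Trans. Amer. Math. Soc.}, 376:153--180, 2023.

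\bibitem{gn} M.~Gerlach and R.~Nittka. A new proof of Doob's theorem. \emph{J. Math. Anal. Appl.}, 388:763--774, 2012.

\bibitem{gl} F.~Gong and Y.~Liu. Ergodicity and asymptotic stability of Feller semigroups on Polish metric spaces. \emph{Sci. China Math.}, 58:1235--1250, 2015.

\bibitem{hm06} M.~Hairer and J.~C. Mattingly. Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math. (2)}, 164:993--1032, 2006.

\bibitem{hm08} M.~Hairer and J.~C. Mattingly. Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations. \emph{Ann. Probab.}, 36:2050--2091, 2008.

\bibitem{hm11} M.~Hairer and J.~C. Mattingly. A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs. \emph{Electron. J. Probab.}, 16:658--738, 2011.

\bibitem{hms} M.~Hairer, J.~C. Mattingly and M.~Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields}, 149:223--259, 2011.

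\bibitem{jo} B.~Jamison and S.~Orey. Markov chains recurrent in the sense of Harris. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 8:41--48, 1967.

\bibitem{jaroszewska} J.~Jaroszewska. The asymptotic strong Feller property does not imply the e-property for Markov--Feller semigroups. Preprint, 2013.

\bibitem{khasminskii} R.~Z. Khas'minskii. Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations. \emph{Theory Probab. Appl.}, 5:179--196, 1960.

\bibitem{kps} T.~Komorowski, S.~Peszat and T.~Szarek. On ergodicity of some Markov processes. \emph{Ann. Probab.}, 38:1401--1443, 2010.

\bibitem{ks} A.~Kulik and M.~Scheutzow. Generalized couplings and convergence of transition probabilities. \emph{Probab. Theory Related Fields}, 171:333--376, 2018.

\bibitem{ls} A.~Lasota and T.~Szarek. Lower bound technique in the theory of a stochastic differential equation. \emph{J. Differential Equations}, 231:513--533, 2006.

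\bibitem{lx} Z.~Liu and S.~Xiang. Asymptotic strong Feller and weak observability inequality. arXiv:2607.17177, 2026.

\bibitem{ornstein} D.~Ornstein. On the pointwise behavior of iterates of a self-adjoint operator. \emph{J. Math. Mech.}, 18:473--477, 1968.

\bibitem{os} D.~Ornstein and L.~Sucheston. An operator theorem on $L_1$ convergence to zero with applications to Markov kernels. \emph{Ann. Math. Statist.}, 41:1631--1639, 1970.

\bibitem{seidler} J.~Seidler. Ergodic behaviour of stochastic parabolic equations. \emph{Czechoslovak Math. J.}, 47:277--316, 1997.

\bibitem{tvh} X.~T. Tong and R.~van Handel. Conditional ergodicity in infinite dimension. \emph{Ann. Probab.}, 42:2243--2313, 2014.

\end{thebibliography}

\end{document}
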